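\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Global validity of the spherical NLS equation, nonlinear instability and solitons in a self-gravitating fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider spherical wave packets in a self-gravitating fluid, whose envelope has been argued formally to obey a spherical nonlinear Schr\"odinger (NLS) equation. The uniform state is Jeans unstable on a time scale far shorter than that of the envelope, so it is not evident that any flow follows this equation. We prove that every smooth, rapidly decaying NLS solution is followed, for all later times, by an exact smooth solution of the fluid equations on the whole space. For waves of amplitude $\epsilon$ the error is $\cO(\epsilon^{3/2})$. The proof uses the radius as the evolution variable and covers any barotropic equation of state. The nonlinearity coefficient differs by a mean-flow term from the one previously reported for spherical waves, so that the isothermal modulational instability band ends at $1.06$ Jeans wavenumbers instead of $1.34$. We also prove that spherical solitons obey the adiabatic $t^{-2}$ law up to an explicit lifetime, after which the envelope decays as $t^{-3/2}$.
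\end{abstract}

\section{Introduction}

Sound waves in an ideal gas steepen and break, because nothing opposes their nonlinearity. If the gas feels its own gravity, they also disperse. In units where the background density, the sound speed and the Jeans wavenumber $k_J$ equal one, the density $\rho$, velocity $\mathbf u$ and gravitational potential $\Phi$ satisfy
\begin{equation}
\rho_t+\nabla\cdot(\rho\mathbf u)=0,\qquad
\mathbf u_t+(\mathbf u\cdot\nabla)\mathbf u=-\frac{\nabla p(\rho)}{\rho}-\nabla\Phi,\qquad
\Delta\Phi=\rho-1 .
\label{EP}
\end{equation}
We assume only that the pressure $p$ is smooth near $\rho=1$, with $p'(1)=1$, and we write $p_2=p''(1)$, $p_3=p'''(1)$. Linear waves on the uniform state have the dispersion relation $\omega^2=k^2-1$. Those with $k<1$ grow exponentially, which is the Jeans instability \cite{jeans}. Those with $k>1$ travel at the group velocity $V=k/\omega>1$ and disperse, with $\omega''=-\omega^{-3}$.

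Nonlinear waves of this system have mostly been studied in planar geometry; see, e.g., the exact periodic waves of Liang \cite{liang} and the formal envelope solitons of Ono and Nakata \cite{ono}. More recently, Koutsokostas, Sypsas, Evnin, Horikis and Frantzeskakis \cite{ksehf} applied a multiscale expansion to spherical waves in the isothermal fluid, $p=\rho$. They obtained the spherical nonlinear Schr\"odinger (NLS) equation
\begin{equation}
iA_T+\frac{i}{T}A+\frac12\omega''A_{RR}+\gamma|A|^2A=0 .
\label{NLS}
\end{equation}
From it they predicted modulational instability (MI) for $1<k<1.34$, and solitons whose amplitude falls as $T^{-2}$ at long times.

That derivation is formal, and there is a specific reason to question it. For a wave of amplitude $\epsilon$, the envelope evolves over times of order $\epsilon^{-2}$. Over such times the Jeans instability can amplify a neglected term by a factor $\exp(c/\epsilon^2)$, which exceeds any power of $1/\epsilon$. The rigorous NLS approximation theorems closest to our problem do not face this obstacle. They treat planar waves on linearly stable backgrounds, for times of order $\epsilon^{-2}$: see Ref.~\cite{ksm} for cubic equations, Ref.~\cite{dull} for a quasilinear Klein--Gordon equation, and Ref.~\cite{liupu} for the Euler--Poisson system of ions in a plasma.

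Here we show that Eq.~(\ref{NLS}) nevertheless describes true flows, for all later times, provided that
\begin{equation}
\gamma=\frac{k^6}{12\,\omega}\Big[4(2+p_2)^2k^2-3(6+6p_2+p_3)\Big].
\label{gamma}
\end{equation}
To state the result, let $u$ be the radial velocity and put
\[
U=(\rho-1,\,u,\,\Phi_r),\qquad \mathbf c=(-k^2,\,-k\omega,\,ik),\qquad
\theta=kr-\omega t,\qquad R=\epsilon(r-Vt).
\]
\emph{Fix $k>1$ and $T_0>0$. Let $A$ solve Eqs.~(\ref{NLS})--(\ref{gamma}), with $A(\cdot,T_0)$ a nonzero Schwartz function of any size. Then, for all sufficiently small $\epsilon>0$, Eqs.~(\ref{EP}) have a smooth spherically symmetric solution on $\mathbb R^3\times[t_0,\infty)$, $t_0=T_0/\epsilon^2$, which tends to the uniform state as $r\to\infty$ and has the following properties.}
\begin{itemize}
\item[(a)] \emph{With $C$ independent of $\epsilon$,}
\begin{equation}
\sup_{t\ge t_0}\ \sup_{r\ge0}\Big|U(r,t)-\epsilon\big[\mathbf c\,A(R,\epsilon^2t)e^{i\theta}+\cc\big]\Big|\le C\epsilon^{3/2}.
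\label{main}
\end{equation}
\item[(b)] \emph{If the envelope is corrected by an explicit linear dispersive phase, the error decays with the wave. Its relative size in a Sobolev norm in $t$ stays $\cO(\epsilon)$ at all radii; see Eq.~(\ref{refined}).}
\item[(c)] \emph{For large $r$, $\ c_\epsilon r^{-3/2}\le\sup_{t\ge t_0}|U(r,t)|\le C_\epsilon r^{-3/2}$, with $c_\epsilon>0$.}
\end{itemize}
In particular, these flows never form shocks or collapse. To our knowledge, this is the first justification of an NLS approximation for a Jeans-unstable fluid. The statement has to be one of existence: we show that the bound (\ref{main}) fails for other flows that start equally close to the wave packet.

The main idea is to integrate in $r$ instead of $t$, which removes the Jeans instability from the problem. Radial spatial dynamics was used by Hornick, Pelinovsky and Schneider \cite{hps} to justify the cylindrical KdV equation for a Boussinesq model, on a bounded interval of radii. We combine it with Shatah's normal form \cite{shatah} and the modified energy method \cite{hitw,dull}, arranged so that all remainders are integrable up to $r=\infty$.

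The result changes both predictions of Ref.~\cite{ksehf}. The coefficient (\ref{gamma}) contains a mean-flow contribution that is absent there, and the isothermal MI band is in fact $1<k<3/\sqrt8\approx1.06$. (The value of $\gamma$ does not depend on the geometry. We claim no priority for it as a formal planar result, and have not compared it with Ref.~\cite{ono}.) Solitons do exist in this band, but the $T^{-2}$ law holds only for a finite time, which we determine.

In Sec.~2 we recast the model as an evolution in the radius. In Sec.~3 we derive the NLS equation with a controlled residual, and in Sec.~4 we prove (a)--(c). Section~5 treats the nonlinear instability and Sec.~6 the solitons. Section~7 contains our conclusions.

\section{The model and its radial dynamics}

For a spherical flow we introduce the Bernoulli function, the mass flux and the gravitational field,
\[
B=\frac{u^2}{2}+\int_1^\rho\frac{p'(x)}{x}\,dx,\qquad j=\rho u,\qquad g=\Phi_r .
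\]
The map $(\rho-1,u)\mapsto v=(B,j)$ is tangent to the identity at the uniform state, so it is locally invertible. The function $H(v)=\rho u^2+p(\rho)-B$ satisfies $dH=(\rho-1)\,dB+u\,dj$, that is, $\nabla H=(\rho-1,u)$. Hence Eqs.~(\ref{EP}) read
\begin{equation}
v_r+J\,\partial_t\nabla H(v)+\Big(g,\frac{2j}{r}\Big)=0,\qquad
g_r=H_B(v)-\frac{2g}{r},\qquad
J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\label{rad}
\end{equation}
They imply $\partial_r[r^2(j+g_t)]=0$. Therefore the constraint
\begin{equation}
j=-g_t
\label{con}
\end{equation}
holds for every flow that is regular at the centre, and it holds everywhere if it holds on one sphere. From now on, all triples $W=(B,j,g)$ are assumed to satisfy it.

With $r$ as the evolution variable, the system (\ref{rad}) is symmetric hyperbolic for small $|v|$, with symmetrizer $\mathrm{diag}(H'',1)$. We use the standard local theory \cite{majda}. Data in $C_c^\infty(\mathbb R_t)$ of small amplitude on a sphere $r=r_0$ give a unique smooth solution. It continues as long as its amplitude stays small and its $H^2(\mathbb R_t)$ norm stays bounded, and its support spreads with $|dt/dr|\le2$.

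Write $\rho-1=B+\tilde n$ and $u=j+\tilde u$. Inverting the definition of $v$ gives, up to quartic terms,
\begin{equation}
\tilde n=aB^2-\tfrac12j^2+bB^3+(1-a)Bj^2,\qquad
\tilde u=-Bj+(1-a)B^2j+\tfrac12j^3,
\label{taylor}
\end{equation}
where $a=(1-p_2)/2$ and $b=2a^2-(2-2p_2+p_3)/6$. The system is then $\mathrm{Res}(W)=0$, with
\begin{gather*}
\mathrm{Res}(W)=(\partial_r-\cL)W+\frac2r(0,j,g)-\cN(W),\\
\cL W=(-j_t-g,\,-B_t,\,B),\qquad \cN(W)=(-\tilde u_t,\,-\tilde n_t,\,\tilde n).
\end{gather*}
We denote the quadratic part of $\cN$ by $Q(W,W)$, with $Q$ symmetric, and the cubic part by $\mathcal C(W)$.

The curvature terms can be removed to leading order. Let $\Sigma(B,j,g)=(g,0,0)$, so that $\Sigma^2=0$ and $(\Sigma\cL-\cL\Sigma)W=(B,-j,-g)$. If $\mu$ is a constant multiple of $1/r$ and $W=\mu(1+\Sigma/r)Y$, then
\begin{equation}
\mathrm{Res}(W)=\mu\Big[\Big(1+\frac{\Sigma}{r}\Big)(\partial_r-\cL)Y-\frac{2}{r^2}\Sigma Y\Big]-\cN(W).
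\label{curv}
\end{equation}
Since $\cL^2=\partial_t^2-1$, the linear dynamics is $Y_{rr}-Y_{tt}+Y=0$. As an evolution in $t$, this equation carries the Jeans instability. As an evolution in $r$, it is the stable Klein--Gordon equation. Indeed, with $\Lambda=(1-\partial_t^2)^{1/2}$, the operator $\cL$ acts on $w_\pm=B\pm i\Lambda g$ as $\pm i\Lambda$. By (\ref{con}), $\Lambda g=\Lambda^{-1}(g+j_t)$. Thus $W$ and $(w_+,w_-)$ are related, in both directions, by Fourier multipliers that are bounded together with their derivatives.

The quadratic terms are nonresonant. Let $\jb\xi=(1+\xi^2)^{1/2}$, and suppose that $\xi_1+\xi_2+\xi_3=0$ with $|\xi_1|\le|\xi_2|\le|\xi_3|$. For all choices of signs,
\begin{equation}
\big|{\pm}\jb{\xi_1}\pm\jb{\xi_2}\pm\jb{\xi_3}\big|\ge\jb{\xi_1}+\jb{\xi_2}-\jb{\xi_3}\ge\jb{\xi_1}-|\xi_1|\ge\frac{1}{2\min_i\jb{\xi_i}} .
\label{nonres}
\end{equation}
In the variables $w_\pm$ we may therefore divide the symbol of $Q$ by $i$ times these phases. This gives a real symmetric bilinear multiplier $\cB$ with
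\begin{equation}
\cB(\cL Y,Y')+\cB(Y,\cL Y')-\cL\cB(Y,Y')=Q(Y,Y').
\label{hom}
\end{equation}
Its symbol, and the first derivatives of its symbol, are $\cO\big((\jb{\xi_1}+\jb{\xi_2})^3\big)$.

For functions of $t$ at fixed $r$ we use the norms
\[
\|f\|_m^2=\|f\|_{L^2}^2+\|\partial_t^mf\|_{L^2}^2,\qquad
|f|_m=\int\jb\xi^m|\hat f(\xi)|\,d\xi\le C\|f\|_{m+1}.
\]
Constants are independent of $\epsilon$ and $r$ unless stated otherwise.

\section{Derivation of the spherical NLS equation}

We take the slow time to be a slow radius. Set
\[
T=\frac{\epsilon^2r}{V},\qquad \mu=\frac{\epsilon}{T},\qquad r_0=\frac{VT_0}{2\epsilon^2},
\]
and work in $r\ge r_0$, that is, $T\ge T_0/2$. Then
\begin{equation}
\mu\le C\epsilon,\qquad \frac1r=\frac{\epsilon\mu}{V},\qquad \int_{r_0}^\infty\mu^2\,dr=\frac{2V}{T_0}.
\label{mu}
\end{equation}
Note that $\mu$ itself is not integrable. This is why the linear and quadratic terms must be treated exactly, without expanding their symbols in $\epsilon$.

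We start with bounds on the envelope, for any real $\gamma$. The function $\Psi=TA$ satisfies
\begin{equation}
i\Psi_T+\frac12\omega''\Psi_{RR}+\frac{\gamma}{T^2}|\Psi|^2\Psi=0 .
\label{Psi}
\end{equation}
Its $L^2$ norm is conserved, and
\[
\frac{d}{dT}\int\Big(|\omega''||\Psi_R|^2+\frac{\gamma}{T^2}|\Psi|^4\Big)dR=-\frac{2\gamma}{T^3}\int|\Psi|^4dR .
\]
Since $\int|\Psi|^4\le\|\Psi\|_{L^2}^3\|\Psi_R\|_{L^2}$, the supremum $N$ of $\|\Psi_R\|_{L^2}$ over any compact interval of existence obeys $N^2\le C+CN$. So $\Psi$ is global and bounded in $H^1$. Next, the operator $\mathcal G=R+i\omega''T\partial_R$ commutes with the linear part of Eq.~(\ref{Psi}), and
\[
\mathcal G(|\Psi|^2\Psi)=2|\Psi|^2\mathcal G\Psi-\Psi^2\overline{\mathcal G\Psi},\qquad
\|\Psi\|_{L^\infty}^2\le \frac{C}{T}\|\Psi\|_{L^2}\|\mathcal G\Psi\|_{L^2}.
\]
As $T^{-2}$ is integrable, the Moser product estimate and Gronwall's inequality give, for every $m$,
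\begin{equation}
\|\Psi\|_{H^m}+\|\mathcal G\Psi\|_{H^m}\le C_m,\qquad \|R\Psi\|_{H^m}\le C_mT,\qquad \|\Psi\|_{L^\infty}\le CT^{-1/2}.
\label{Psib}
\end{equation}

Over an infinite distance, higher-order dispersion accumulates in the phase. To account for it, let $D=-i\partial_R$ and define
\begin{equation}
\Omega(K)=-\frac{V}{\epsilon^2}\big[\jb{\omega+\epsilon VK}-k-\epsilon K\big],\qquad
\psi=\mathcal U\Psi,\qquad \mathcal U=e^{-iT[\Omega(D)-\omega''D^2/2]}.
\label{psi}
\end{equation}
Taylor's theorem gives $|\Omega-\omega''K^2/2|\le C\epsilon|K|^3$ and $|\Omega'|\le C|K|$. Hence $\psi$ and $\psi_T$ are bounded in every $H^m$, and
\begin{equation}
\|R\psi\|_{L^2}\le CT,\qquad \|(\mathcal U-1)f\|_{H^m}\le C\sigma\|f\|_{H^{m+3}},\qquad \sigma=\min(1,\epsilon T).
\label{psib}
\end{equation}
On a function $f(R)e^{i\theta}$, the operator $\Lambda$ acts on $f$ as $\jb{\omega+\epsilon VD}$. It follows that $\zeta=\psi(R,T)e^{i\theta}$ satisfies exactly
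\begin{equation}
\zeta_r=i\Lambda\zeta+\frac{i\gamma}{V}\mu^2\big(|\zeta|^2\zeta+\mathcal De^{i\theta}\big),\qquad
\mathcal D=\mathcal U(|\Psi|^2\Psi)-|\psi|^2\psi .
\label{zeta}
\end{equation}
By (\ref{Psib}), (\ref{psib}) and the product estimate, $\|\mathcal D\|_{H^m}\le C\sigma(T^{-1/2}+\sigma)$. Therefore
\begin{equation}
\int_{T_0/2}^\infty T^{-2}\|\mathcal D\|_{H^m}\,dT\le C\epsilon .
\label{defect}
\end{equation}

Two definitions will organize the remainders. A \emph{packet} is a finite sum $\sum_lf_l(R,T)e^{il\theta}$ whose coefficients are bounded in every $H^m(dR)$, uniformly in $T$ and $\epsilon$. A packet has $\|\cdot\|_m\le C\epsilon^{-1/2}$ and $|\cdot|_m\le C$. The linear and multilinear multipliers used here have symbols with polynomially bounded first derivatives. By the mean value theorem and Young's inequality, they map packets to packets, and freezing their symbols at the carrier frequencies changes the result by $\epsilon$ times a packet.

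A function $f$ is \emph{negligible}, written $f\doteq0$, if $\int_{r_0}^\infty\|f\|_m\,dr\le C_m\epsilon^{1/2}$ for all $m$. By (\ref{mu}), a packet multiplied by $\epsilon\mu^2$, $\mu^3$, $\mu/r$ or $r^{-2}$ is negligible. By (\ref{defect}), so is $\mu^2\mathcal De^{i\theta}$.

We now seek an approximate solution of the form
\[
W_a=\mu\Big(1+\frac\Sigma r\Big)\big(Y_1+\mu Y_2+\mu^2Y_3\big),
\]
where the $Y_i$ are packets. At first order we take $Y_1=k(-\Lambda\zeta,-i\zeta_t,i\zeta)+\cc$ With $z=-k\psi$, its frozen form is $\mathbf c\zeta+\cc=(k,\omega,-i)ze^{i\theta}+\cc$ By Eq.~(\ref{zeta}), $(\partial_r-\cL)Y_1$ is $\mu^2$ times a packet, and
\[
(\partial_r-\cL)Y_1\doteq\frac{i\gamma}{V}\mu^2\,\mathbf c\,|\zeta|^2\zeta+\cc
\]

At second order we take $Y_2=\cB(Y_1,Y_1)$. Then Eq.~(\ref{hom}) gives $(\partial_r-\cL)(\mu Y_2)\doteq\mu Q(Y_1,Y_1)$. To find the frozen form of $Y_2$, observe that on the harmonic $e^{il\theta}$ the operator $\partial_r-\cL$ acts on the components $(B,g)$ as
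\[
M_l=\begin{pmatrix}ilk&1+l^2\omega^2\\-1&ilk\end{pmatrix},\qquad\det M_l=1-l^2 .
\]
Put $d=ak^2-\omega^2/2$ and $q=2d-2\omega^2=3-(2+p_2)k^2$. By (\ref{taylor}), the forcing is $(0,2d)|z|^2$ for $l=0$ and $(-2ik\omega^2,d)z^2$ for $l=2$. Hence, up to $\epsilon$ times a packet,
\begin{equation}
Y_2=(-2d,0,0)|z|^2+\Big[\Big(\tfrac23k^2q-d,\ \tfrac23k\omega q,\ -\tfrac i3kq\Big)z^2e^{2i\theta}+\cc\Big].
\label{Y2}
\end{equation}

At third order, $Y_3$ must balance the frozen form of
\[
2Q(Y_1,Y_2)+\mathcal C(Y_1)-\Big(\frac{i\gamma}{V}\mathbf c|\zeta|^2\zeta+\cc\Big),
\]
which contains only $z^3e^{3i\theta}$, $|z|^2ze^{i\theta}$ and their conjugates. The third harmonic is removed by inverting $M_3$. The $(B,g)$ coefficient of $|z|^2ze^{i\theta}$ is
\begin{equation}
(i\omega u_3,\,n_3)-\frac{i\gamma}{Vk^2}(k,-i),
\label{first}
\end{equation}
where, by (\ref{taylor}) and (\ref{Y2}),
\begin{align*}
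n_3&=2ak\big(\tfrac23k^2q-3d\big)-\tfrac23k\omega^2q+3bk^3+3(1-a)k\omega^2,\\
u_3&=-\omega\big(\tfrac23k^2q-3d\big)-\tfrac23k^2\omega q+3(1-a)k^2\omega+\tfrac32\omega^3 .
\end{align*}
The matrix $M_1$ has rank one and left null vector $(1,ik)$. So the vector (\ref{first}) lies in its range exactly when
\[
\gamma=\frac{k^2}{2\omega}(kn_3+\omega u_3)=\frac{k^2}{2\omega}\Big[\tfrac23k^2q^2+(3b-6a^2)k^4+6k^2\omega^2\Big].
\]
Substituting $a$, $b$ and $q$ gives Eq.~(\ref{gamma}).

With this $\gamma$, we choose for $Y_3$ the resulting constant-coefficient combination of $z^3e^{3i\theta}$, $|z|^2ze^{i\theta}$ and their conjugates. The quartic Taylor remainder of $\cN(W_a)$ has $\|\cdot\|_m\le C\mu^4\epsilon^{-1/2}$. Inserting the three orders in Eq.~(\ref{curv}), we find that $\cR=\mathrm{Res}(W_a)$ satisfies $\cR/\mu\doteq0$. Moreover, $W_a/\mu$ and $\mu^{-2}(\partial_r-\cL)W_a$ are packets. In summary, for every $m$,
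\begin{equation}
|W_a|_m\le C\mu,\qquad|(\partial_r-\cL)W_a|_m\le C\mu^2,\qquad
\int_{r_0}^\infty\frac{\|\cR\|_m}{\mu}\,dr\le C\epsilon^{1/2}.
\label{app}
\end{equation}

For the isothermal fluid, Eq.~(\ref{gamma}) becomes
\begin{equation}
\gamma=\frac{k^6(8k^2-9)}{6\omega}=\frac{k^4(8k^4-21k^2+12)}{6\omega}+2k^4\omega .
\label{iso}
\end{equation}
The first term on the right is the coefficient of Ref.~\cite{ksehf}, whose second-order fields have no zeroth harmonic. Such a harmonic is, however, forced. By (\ref{con}) the wave carries no mean mass flux, so the mean of $(\rho-1)u$ must be cancelled by a return flow $\bar u=-2k^3\omega\epsilon^2|A|^2$. Its Doppler shift $k\bar u$ accounts exactly for the last term of Eq.~(\ref{iso}).

\section{Validity of the NLS equation for all times}

We next construct an exact solution near $W_a$. Choose $\chi\in C_c^\infty(0,T_0)$ equal to one near $T_0/2$, and prescribe at $r=r_0$
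\begin{equation}
(B,g)=\epsilon\,\chi(\epsilon^2t)\,(-k^2,ik)A(R,T_0/2)e^{i\theta}+\cc,\qquad j=-g_t .
\label{data}
\end{equation}
Let $W$ be the solution of Eqs.~(\ref{rad}) with these data, and write $E=W-W_a=(e_B,e_j,e_g)$. Fix $s=10$ and abbreviate $\|\cdot\|=\|\cdot\|_s$. Where $\chi\ne1$ we have $|R|\ge c/\epsilon$. So, by (\ref{Psib}) and (\ref{psib}), $E(r_0)$ is $\epsilon^2$ times a packet, and $\|E(r_0)\|\le C\epsilon^{1/2}\mu(r_0)$.

We work on an interval $[r_0,r_1]$ on which $\|E\|\le\mu$, with constants independent of $r_1$. There, $W=\cO(\mu)$ and $(\partial_r-\cL)W=\cO(\mu^2)$ pointwise, together with their $t$-derivatives up to order $s-2$. Also,
\begin{equation}
\|(\partial_r-\cL)E\|_{s-1}\le C\big(\mu\|E\|+\|\cR\|\big).
\label{Er}
\end{equation}
We call a quantity \emph{admissible} if it is $\cO(\mu^2\|E\|^2+\|\cR\|\|E\|)$. A direct energy estimate produces terms of size $\mu\|E\|^2$, which are not admissible. We remove them in two stages. Integrals without limits are over $t\in\mathbb R$.

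\paragraph{Lower-order cubic terms.} By this we mean constant multiples of
\begin{equation}
I=\int\partial_t^lF_\alpha\ \partial_t^mE_\beta\ \partial_t^{m'}E_{\beta'},\qquad m\le s-1,\quad m'\le s,
\label{low}
\end{equation}
where the subscripts denote components, and either $F=W_a$, or $F=E$ and $l\le s-4$. In the variables $w_\pm$, $I$ is a sum of eight trilinear forms on $\xi_1+\xi_2+\xi_3=0$. Divide each symbol by $i$ times its phase. This defines a real form $N_I$ such that
\[
N_I(\cL F,E,E)+N_I(F,\cL E,E)+N_I(F,E,\cL E)=I .
\]
By (\ref{nonres}), the symbols of $N_I$ are $\cO(\jb{\xi_1}^{l+1}\jb{\xi_2}^{s-1}\jb{\xi_3}^s)$. Since $\jb{\xi_3}\le2\jb{\xi_1}\jb{\xi_2}$, Young's inequality gives
\[
|N_I(F,E',E'')|\le C|F|_{l+2}\min\big(\|E'\|_{s-1}\|E''\|_s,\ \|E'\|_s\|E''\|_{s-1}\big).
\]
Now $\frac{d}{dr}N_I(F,E,E)-I$ consists of three terms, in each of which one argument is acted on by $\partial_r-\cL$. By (\ref{app}) and (\ref{Er}), all three are admissible; when $F=E$ we use $l+3\le s-1$ and $\|E\|\le\mu$. Thus, up to admissible terms, $I$ is the $r$-derivative of a quantity of size $\cO(\mu\|E\|^2)$. We write $\simeq$ for equality modulo admissible terms and finitely many terms of the form (\ref{low}).

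\paragraph{Top-order terms.} These would lose a derivative in the preceding argument, so we remove them by explicit local corrections. Let
\[
y=(y_1,y_2)=\partial_t^s(e_B,e_j),\qquad f=\partial_t^se_g .
\]
By (\ref{con}), $f_t=-y_2$ and $f=-\partial_t^{s-1}e_j$. In particular, $f$ counts as a factor of order $s-1$ in (\ref{low}). Write $S=H''(v)=1+S_1+\cO(\mu^2)$, with $S_1$ linear in $v$. The Leibniz rule applied to Eqs.~(\ref{rad}) gives
\begin{equation}
\begin{aligned}
y_r&=-J(Sy)_t-sJ(S_1)_t\,y-(f,\,2y_2/r)+\cdots,\\
f_r&=(Sy)_1-2f/r+\cdots .
\end{aligned}
\label{top}
\end{equation}
The dots stand for products of the same type as the first two factors in (\ref{low}), and for terms of $L^2$ norm $\cO(\mu^2\|E\|+\|\cR\|)$. Since $\int Sy\cdot J(Sy)_t=0$ and the two terms $f(Sy)_1$ cancel,
\begin{equation}
\frac{d}{dr}\,\frac12\int(y\cdot Sy+f^2)\simeq-\frac2r\int(y_2^2+f^2)+\int y\cdot My .
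\label{e1}
\end{equation}
Here
\[
M=\tfrac12\dot S_1-\tfrac s2\big[J(S_1)_t+(S_1)_tJ\big],
\]
and a dot over an expression linear in $W$ means that $W$ is replaced by $\cL W$. Decompose this symmetric matrix as $M=m_1+m_2J+m_3\,\mathrm{diag}(1,-1)$. Each $m_i$ is linear in $W$ and $W_t$ with constant coefficients. Since $\cL^2=\partial_t^2-1$,
\[
\partial_rm_i=\dot m_i+\cO(\mu^2),\qquad\partial_r\dot m_i=\partial_t^2m_i-m_i+\cO(\mu^2).
\]
Hence $\phi_1=\partial_tm_2-\dot m_1$ and $\phi_2=\partial_tm_1-\dot m_2$ satisfy
\[
\partial_r\phi_1+\partial_t\phi_2=m_1+\cO(\mu^2),\qquad\partial_r\phi_2+\partial_t\phi_1=m_2+\cO(\mu^2).
\]
Set $P=\phi_1S+\phi_2J$. The matrix $PJS=\phi_1SJS+\phi_2S$ is exactly symmetric, so we can integrate by parts without losing a derivative:
\begin{equation}
\frac{d}{dr}\int y\cdot Py\simeq\int y\cdot\big[P_r+(PJS)_t\big]y\simeq\int y\cdot(m_1+m_2J)y .
\label{e2}
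\end{equation}
Finally, let $\phi_3=m_3+1/r$. Using (\ref{top}), one integration by parts and $f_t=-y_2$, we get
\begin{equation}
\begin{aligned}
\frac{d}{dr}\int\phi_3fy_1&\simeq\int\big[\phi_3y_1^2+(\phi_3f)_t(Sy)_2-\phi_3f^2\big]\\
&\simeq\int m_3(y_1^2-y_2^2)+\frac1r\int(y_1^2-y_2^2-f^2).
\end{aligned}
\label{e3}
\end{equation}
Subtracting (\ref{e2}) and (\ref{e3}) from (\ref{e1}) leaves only $-r^{-1}\|\partial_t^sE\|_{L^2}^2$ on the right. At the undifferentiated level all cubic terms are of the form (\ref{low}), and
\[
\frac{d}{dr}\int\Big(\frac12|E|^2-\frac1re_Be_g\Big)\simeq-\frac1r\|E\|_{L^2}^2 .
\]

\paragraph{The global solution.} Add the two levels and subtract the corrections $N_I$. This yields an energy $\mathcal E=\frac12\|E\|^2(1+\cO(\mu))$ for which $\mathcal E_r+2\mathcal E/r$ is admissible. As $\mu\propto1/r$, the quantity $G=\mathcal E/\mu^2$ obeys
\[
G_r\le C\mu^2G+C\frac{\|\cR\|}{\mu}\,G^{1/2}.
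\]
By (\ref{mu}), (\ref{app}) and Gronwall's inequality, $\|E\|\le C\epsilon^{1/2}\mu$ on $[r_0,r_1]$. For small $\epsilon$ this improves on the assumption $\|E\|\le\mu$. Hence the solution exists, and obeys this bound, for all $r\ge r_0$ and $t\in\mathbb R$.

The data (\ref{data}) vanish for $t$ in a neighbourhood of $[t_0,\infty)$. By finite propagation speed, $W$ vanishes near $\{r_0\}\times[t_0,\infty)$. Filling the ball $r<r_0$ with the uniform state therefore gives a smooth solution of Eqs.~(\ref{EP}) on $\mathbb R^3\times[t_0,\infty)$.

Now $\|U-W\|\le C\mu^2\epsilon^{-1/2}$, and $W_a-\mu(\mathbf c\zeta+\cc)$ is $\epsilon\mu$ times a packet. Thus
\begin{equation}
\Big\|U(r,\cdot)-\frac{\epsilon}{T}\big[\mathbf c\,\psi(R,T)e^{i\theta}+\cc\big]\Big\|_{10}\le\frac{C\epsilon^{3/2}}{T}\qquad\text{for all }r\ge r_0 .
\label{refined}
\end{equation}
The wave itself has norm of order $\epsilon^{1/2}/T$, so this is property (b).

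To deduce (a), note first that $\mu|\psi-\Psi|\le C\epsilon^2$ by (\ref{psib}). Next, $T-\epsilon^2t=\epsilon R/V$, while (\ref{Psib}) gives $|A_T|+|RA|\le C$. For $r\ge r_0$ and $t\ge t_0$ it follows that
\[
|A(R,T)-A(R,\epsilon^2t)|\le C\min\big(\epsilon|R|,\,1/|R|\big)\le C\epsilon^{1/2}.
\]
With (\ref{refined}) and Sobolev's inequality, this gives (\ref{main}) in that region. For $r<r_0$ and $t\ge t_0$ we have $U=0$ and $|R|\ge c/\epsilon$, so $|A|\le C\epsilon$. This proves (a).

\paragraph{The decay rate.} By (\ref{psib}), half of the conserved integral $\int|\psi|^2dR$ comes from a region $|R|\le CT$. At fixed large $r$, this is a time interval of length $\cO(T/\epsilon)$ contained in $t\ge t_0$. Also $|\mathbf c\zeta+\cc|\ge2|\psi|$. By (\ref{refined}), the $L^2$ norm of $U$ on this interval is at least $c\epsilon^{1/2}/T$. Hence $\sup_{t\ge t_0}|U|\ge c\,\epsilon T^{-3/2}$, which is the lower bound in (c).

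For the upper bound we fix $\epsilon$ and let constants depend on it. Write $W=\mu(1+\Sigma/r)Y$. Then $Y$ is bounded in $H^{10}$ and supported in $|t|\le Cr$. By Eq.~(\ref{curv}), $(\partial_r-\cL)Y=\mu Q(Y,Y)+\cO(r^{-2})$ in $H^9$. Put $Z=Y-\mu\cB(Y,Y)$. Equation~(\ref{hom}) and the bounds on the symbol of $\cB$ show that $F=(\partial_r-\cL)Z$ satisfies
\[
\|F\|_3\le Cr^{-2},\qquad\|tF\|_3\le Cr^{-1}.
\]
The multipliers relating $W$ and $w_\pm$ preserve these bounds. We now use $\|h\|_{L^1}^2\le C\|h\|_{L^2}\|th\|_{L^2}$ and the Klein--Gordon dispersive estimate \cite{horm},
\[
\|e^{\pm ix\Lambda}h\|_{L^\infty}\le C|x|^{-1/2}\sum_{l\le3}\|\partial_t^lh\|_{L^1}.
\]
For $r\ge2r_0$, Duhamel's formula gives
\[
\|Z(r)\|_{L^\infty}\le Cr^{-1/2}+C\int_{r_0}^r(r-x)^{-1/2}x^{-3/2}\,dx\le Cr^{-1/2}.
\]
Therefore $|U|\le Cr^{-3/2}$, and $\Phi=-\int_r^\infty g\,dr'$ tends to zero at infinity. This completes the proof of (a)--(c).

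\paragraph{Scope of the result.} The proof of (a) applies to all data in $C_c^\infty(0,t_0)$ on the sphere that lie within $\cO(\epsilon^{3/2})$ of (\ref{data}) in $H^{10}$. Solutions of Eq.~(\ref{NLS}) with the same data and different $\gamma$ separate by an amount independent of $\epsilon$, so no other value of $\gamma$ describes these flows.

There is no such robustness for data given at a fixed time. Let $A(\cdot,T_0)$ have compact support. At $t=t_0$, define $u$ and $g$ by the wave packet in (\ref{main}), and set $\rho=1+g_r+2g/r$. These data are uniformly within $\cO(\epsilon^2)$ of the packet. With $g_t=-\rho u$, the variables $(\rho,u,g)$ obey a local hyperbolic system, whose speeds at the uniform state are $0$ and $\pm1$. As long as it remains smooth, the flow is thus undisturbed for
\[
r\ge Vt_0+C/\epsilon+(t-t_0).
\]
Since $V>1$, at $t=2t_0$ this region contains any bounded range of $R$ once $\epsilon$ is small. So (\ref{main}) fails for this flow. The supersonic motion of our packets relies on a weak precursor that is already present at $t_0$, as is familiar from tachyonic wave equations \cite{aks}.

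\section{The nonlinear instability}

We now determine when MI occurs, and then transfer the answer to the fluid. The linearization is the one used in Ref.~\cite{ksehf}. Perturb the uniform solution of Eq.~(\ref{Psi}) as
\[
\Psi=\big[\Psi_0+(x_1+ix_2)\cos KR\big]e^{-i\gamma\Psi_0^2/T},\qquad\nu=\tfrac12|\omega''|K^2,
\]
with $\Psi_0>0$ and $K\neq0$. To first order in the real functions $x_1(T)$ and $x_2(T)$,
\begin{equation}
x_1'=-\nu x_2,\qquad x_2'=\Big(\nu+\frac{2\gamma\Psi_0^2}{T^2}\Big)x_1 .
\label{side}
\end{equation}
Consider an amplitude modulation, normalized by $x_1(T_0)=1$ and $x_2(T_0)=0$.

If $\gamma\ge0$, the quantity $\nu x_2^2+(\nu+2\gamma\Psi_0^2/T^2)x_1^2$ is nonincreasing. Hence $|x_1|\le T/T_0$ for all $K$ and $\Psi_0$. The modulation $x_1/T$ of $|A|$ never exceeds its initial size.

If $\gamma<0$, fix $T_1>T_0$ and choose $K$ so that $\nu=|\gamma|\Psi_0^2/T_1^2$. Then $x_1>0$ and $x_1''\ge\nu^2x_1$ on $[T_0,T_1]$, so
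\begin{equation}
x_1(T_1)\ge\cosh\frac{|\gamma|\Psi_0^2(T_1-T_0)}{T_1^2}.
\label{gain}
\end{equation}
The gain is exponential in the wave intensity.

These envelopes are periodic in $R$, so they must be localized before (a) applies. Let $\Xi(R,T;\lambda)$, $0\le\lambda\le1$, solve Eq.~(\ref{Psi}) with $\lambda$ times a given smooth periodic datum at $T_0$. It is global by the energy argument of Sec.~3, and smooth in $\lambda$. Take a smooth, compactly supported cutoff $0\le\chi_1\le1$ equal to one near the origin, and a small $\kappa>0$. On $[T_0,T_1]$, the function $\Xi(R,T;\chi_1(\kappa R))$ is bounded together with its $R$-derivative. Its residual in Eq.~(\ref{Psi}) is $\cO(\kappa)$ in $C^1$ and supported on a set of length $\cO(1/\kappa)$, hence $\cO(\kappa^{1/2})$ in $H^1$. By Gronwall's inequality, the exact NLS solution with the same data stays within $\cO(\kappa^{1/2})$ of it.

Taking first $\kappa$ and then $\epsilon$ small, we conclude from (a) that \emph{every smooth periodic envelope is reproduced by a global flow, to any relative accuracy, on any bounded window of $R$ and $T\ge T_0$}. This includes the gain (\ref{gain}) and the nonlinear stage that follows it.

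The MI band is therefore given by $\gamma<0$, that is, by $4(2+p_2)^2k^2<3(6+6p_2+p_3)$. For a polytrope $p=\rho^\Gamma/\Gamma$ with $\Gamma>0$, we have $2+p_2=\Gamma+1$ and $6+6p_2+p_3=(\Gamma+1)(\Gamma+2)$. The band is then
\begin{equation}
k_J<k<\alpha k_J,\qquad\alpha^2=\frac{3(\Gamma+2)}{4(\Gamma+1)} .
\label{band}
\end{equation}
Thus $\alpha^2=9/8$ for an isothermal gas and $\alpha^2=33/32$ for $\Gamma=5/3$, while the band is empty for $\Gamma\ge2$. The carrier $k=1.17$ used for the estimates in Ref.~\cite{ksehf} lies on the stable side.

\section{Solitons and their lifetime}

Let $\gamma<0$. Adiabatic perturbation theory suggests \cite{ksehf} that a soliton keeps its shape, while its amplitude and inverse width vary as $\eta=\eta_0(T_0/T)^2$. We now prove this and find how long it lasts. Define
\begin{equation}
T_*=T_0\big(|\omega''|\eta_0^2T_0\big)^{1/3},\qquad
\delta=\frac{1}{|\omega''|\eta^2T}=\Big(\frac{T}{T_*}\Big)^3,
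\label{life}
\end{equation}
and assume that $T_*\ge T_0$. We apply a lens transformation \cite{talanov},
\[
A=\sqrt{\Big|\frac{\omega''}{\gamma}\Big|}\ \eta\,\exp\Big(-\frac{iR^2}{|\omega''|T}\Big)\,\overline{\varphi(X,\tau)},\qquad
X=\eta R,\qquad\frac{d\tau}{dT}=|\omega''|\eta^2 .
\]
It turns Eq.~(\ref{NLS}), exactly, into
\begin{equation}
i\varphi_\tau+\tfrac12\varphi_{XX}+|\varphi|^2\varphi=\delta^2X^2\varphi .
\label{lens}
\end{equation}
We take $\varphi=\sech X$ at $T=T_0$. Then $\varphi$ stays even, with $\int|\varphi|^2dX=2$. Let
\[
\mathcal H=\frac13+\frac12\int\big(|\varphi_X|^2-|\varphi|^4\big)dX,\qquad
\mathcal V=\int X^2|\varphi|^2dX,\qquad
\varrho=\min_\vartheta\|\varphi-e^{i\vartheta}\sech\|_{H^1}.
\]
The functional $\mathcal H$ vanishes at $\sech$, and $\mathcal H\ge c\varrho^2$ for all even $\varphi$ with $\int|\varphi|^2=2$. For small $\varrho$ this is Weinstein's coercivity estimate \cite{wein}. For intermediate $\varrho$ it follows from the compactness of minimizing sequences up to symmetries \cite{cl}, and for large $\varrho$ from $\int|\varphi|^4\le C\|\varphi_X\|_{L^2}$.

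Equation~(\ref{lens}) gives $(\mathcal H+\delta^2\mathcal V)_T=(\delta^2)_T\mathcal V$. Since $\delta$ increases,
\[
\frac{d}{dT}\Big(\frac{\mathcal H}{\delta^2}+\mathcal V\Big)=-\frac{(\delta^2)_T}{\delta^4}\,\mathcal H\le0 .
\]
Integrating from $T_0$, we obtain
\[
\frac{c\varrho^2}{\delta^2}\le\int X^2\big(\sech^2X-|\varphi|^2\big)dX
\le2\int X^2\sech X\,\big(\sech X-|\varphi|\big)dX\le C\varrho .
\]
Thus $\varrho\le C\delta^2$. In particular, with an absolute constant $C$,
\begin{equation}
\sup_R\bigg|\frac{|A(R,T)|}{\eta\sqrt{|\omega''/\gamma|}}-\sech(\eta R)\bigg|\le C\Big(\frac{T}{T_*}\Big)^6,\qquad T\ge T_0 .
\label{sol}
\end{equation}

The time scale $T_*$ is sharp. By rescaling $R$, $T$ and $A$, we may take $T_*=|\omega''|=|\gamma|=1$. At $T=1$ we have $\varrho\le C$ and $\mathcal V\le\mathcal V(T_0)=\pi^2/6$. So $\|\Psi\|_{H^1}$ and $\|R\Psi\|_{L^2}$ are bounded there by absolute constants. For $T\ge1$, the argument leading to (\ref{Psib}) then gives $\|\Psi\|_{L^\infty}\le CT^{-1/2}$ and $\|R\Psi\|_{L^2}\le CT$, again with absolute constants. The second bound and $\int|\Psi|^2=2$ force $\|\Psi\|_{L^\infty}\ge cT^{-1/2}$. In the original variables,
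\begin{equation}
c\Big(\frac{T}{T_*}\Big)^{1/2}\le\frac{\sup_R|A(R,T)|}{\eta\sqrt{|\omega''/\gamma|}}\le C\Big(\frac{T}{T_*}\Big)^{1/2},\qquad T\ge T_* .
\label{late}
\end{equation}

There are therefore two regimes. For $T\ll T_*$ the envelope is a soliton whose amplitude falls as $T^{-2}$. For $T\gg T_*$ it disperses, and its amplitude falls as $T^{-3/2}$. The datum is a Schwartz function, so (a)--(c) apply. For small $\epsilon$, the fluid thus has exact smooth solutions that pass through both regimes. By (c), none of the flows constructed here obeys the $T^{-2}$ law indefinitely.

\section{Conclusions}

We have proved that the spherical NLS equation governs exact, smooth, global flows of a self-gravitating barotropic fluid, although their background is Jeans unstable. With the radius as the evolution variable, the problem becomes a stable, nonresonant Klein--Gordon system. Once its quadratic terms are removed, spherical spreading makes the remaining nonlinearity integrable.

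The analysis fixes the nonlinearity coefficient for any equation of state. The wave-induced return flow narrows the isothermal MI band to $k_J<k<3k_J/\sqrt8$, and polytropes with $\Gamma\ge2$ have no such band. Inside the band, soliton shells exist and follow the adiabatic law until a time of order $T_*$. The final decay exponent is $3/2$.

The flows we obtain require specially prepared initial states, as Sec.~4 shows. Our results therefore do not imply that such shells arise from generic fluctuations, for instance in dark matter halos. We have also not shown that the disturbance has finite total energy, since the rate $r^{-3/2}$ just fails to guarantee this. That question, rogue-wave envelopes, nonspherical perturbations and cosmological expansion are natural subjects for further work.

\end{document}
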